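\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gN}{\mathsf{g}_N}
\newcommand{\energy}{\mathcal{I}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\mustar}{\mu_\star}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\as}{a_\star}
\newcommand{\nuW}{\nu_{\scriptscriptstyle W}}
\newcommand{\RW}{R_{\scriptscriptstyle W}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Qop}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The coexistence phase of a Coulomb gas in a halfspace]{The coexistence phase of a Coulomb gas\\ constrained to a halfspace}
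\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Coulomb gas in an axially symmetric quadratic trap is pushed by a flat wall. Between first contact and complete collapse onto the wall, a bulk and a wall layer coexist. We describe both in every dimension $N\ge2$: the bulk is a single cap with analytic free boundary, it meets the wall according to a universal logarithmic law, and its mass decreases strictly as the wall advances. We prove that the energy is real analytic in this regime, so that there are exactly two phase transitions, and that both have order $(N+5)/2$, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction and main results}

A large system of repelling particles in a confining field is described, to leading order, by the probability measure that minimizes the sum of an interaction energy and a potential energy; see \cite{Ser24}. If all particles are required to lie on one side of a hyperplane, the same energy has to be minimized over measures on a halfspace, and the increase of the minimum is the large deviation rate of this event.

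For the Coulomb interaction and a quadratic trap this problem was studied in dimension one in \cite{DKMSS17}, in dimension two in \cite{ASZ14}, and in general dimension in \cite{BFMS26}. Frank, Ivanisvili and Torres-Latorre \cite{FIT26} proved that the gas collapses onto the wall exactly at the position conjectured in \cite{BFMS26}, and that between first contact and collapse there is mass both on and off the wall. This intermediate regime is the subject of the present paper.

We fix $N\ge2$ and $\beta>0$, write $x=(x',x_N)\in\R^{N-1}\times\R$, and consider
\[
\energy[\mu]:=\iint\gN(x-y)\,d\mu(x)\,d\mu(y)+\int\bigl(|x'|^2+\beta x_N^2\bigr)\,d\mu(x),
\]
where $\mathsf g_2(x)=-\log|x|$ and $\gN(x)=|x|^{2-N}/(N-2)$ for $N\ge3$. The model of \cite{FIT26} is $\beta=1$. Let $I(a)$ be the minimum of $\energy$ over probability measures on $\{x_N\ge a\}$, let $\muhat_a$ be the unique minimizer, and let
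\[
\lambda(a):=\muhat_a(\{x_N>a\})
\]
be the mass of the bulk. With $B^d$ the unit ball of $\R^d$, we abbreviate
\[
D:=N-1+\beta,\qquad \omega:=|\Sph^{N-1}|,\qquad k:=|B^{N-1}|/\omega .
\]

Two measures are explicit. The unconstrained minimizer $\mustar$ has density $D/\omega$ on a spheroid centered at the origin. We denote its semi-axis in the direction $x_N$ by $\as$; thus $\as=1$ if $\beta=1$. The collapsed state is $\nuW\otimes\delta_a$, where
\[
d\nuW(x'):=\frac{2N}{\omega\RW^N}\sqrt{(\RW^2-|x'|^2)_+}\,dx',
\qquad
\RW^N:=\frac{\sqrt\pi\,\Gamma(\frac N2+1)}{\Gamma(\frac{N+1}2)},
\]
and collapse occurs at $\ac:=N\RW^{1-N}/\beta$.

\subsection*{Statement of results}
Our first result describes the minimizer.

\begin{theorem}\label{t.shape}
We have $\muhat_a=\mustar$ for $a\le-\as$ and $\muhat_a=\nuW\otimes\delta_a$ for $a\ge\ac$. For $-\as<a<\ac$,
\begin{gather*}
d\muhat_a=\frac D\omega\,\chi_{\Omega_a}\,dx+g_a(|x'|)\,dx'\otimes\delta_a(x_N),\\
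\Omega_a=\{(x',a+t):\ 0<t<b_a,\ |x'|<\varrho_a(t)\},
\end{gather*}
where $b_a>0$ and the following holds.
\begin{enumerate}
\item[(a)] The function $\varrho_a$ is continuous on $[0,b_a]$ and vanishes exactly at $b_a$. The free boundary $\p\Omega_a\cap\{x_N>a\}$ is a real analytic hypersurface.
\item[(b)] As $t\downarrow0$, we have $\varrho_a(t)=\varrho_a(0)-\frac1\pi\,t\log\frac1t+O(t)$. In particular, the contact angle is zero and $\Omega_a$ is never convex.
\item[(c)] There is $R_a>\varrho_a(0)$ such that $g_a$ is continuous, strictly decreasing on $[0,R_a]$, and zero on $[R_a,\infty)$. The quotient $g_a(r)/\sqrt{R_a-r}$ has a finite, positive limit as $r\uparrow R_a$.
\end{enumerate}
\end{theorem}

Our main result concerns the dependence on $a$. We write $F\approx C\eps^\nu$ if
\[
\frac{d^j}{d\eps^j}\bigl(F-C\eps^\nu\bigr)=o(\eps^{\nu-j})\quad\text{as }\eps\downarrow0,\qquad\text{for every }j\ge0,
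\]
and we set
\[
\gamma_N:=\frac{2^{(N+1)/2}\,|B^{N-1}|}{(N+1)\,|B^N|}.
\]

\begin{theorem}\label{t.main}
The functions $I$ and $\lambda$ behave as follows.
\begin{enumerate}
\item[(a)] \emph{(Coexistence.)} On $(-\as,\ac)$ they are real analytic, with $\lambda'<0$ and $0<I''<2\beta$.
\item[(b)] \emph{(First contact.)} With $\eps=1+a/\as$,
\[
1-\lambda(a)\approx\gamma_N\,\eps^{\frac{N+1}2},\qquad
I(a)-I(-\as)\approx\frac{8\gamma_ND\as^2}{(N+3)(N+5)}\,\eps^{\frac{N+5}2}.
\]
\item[(c)] \emph{(Collapse.)} With $\eps=1-a/\ac$,
\[
\lambda(a)\approx\gamma_N\,\eps^{\frac{N+1}2},\qquad
I(\ac)+\beta(a^2-\ac^2)-I(a)\approx\frac{8\gamma_N\beta^2\ac^2}{D(N+3)(N+5)}\,\eps^{\frac{N+5}2}.
\]
\end{enumerate}
Consequently, $I$ fails to be analytic exactly at $-\as$ and $\ac$, and near each of these points it is of class $C^j$, $j\in\mathbb N$, if and only if $j<(N+5)/2$.
\end{theorem}

For $N=3$, for instance, both transitions are of fourth order: $I$ is $C^3$ and its fourth derivative jumps.

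Let us compare with earlier work. For $N=2$ the problem was recently solved in closed form by Byun \cite{Byu26} for $\beta=1$ and by Bouali \cite{Bou26} for all $\beta$. They found the exponent $7/2$ at both transitions, with the constants given above, and the planar case of Theorem \ref{t.shape}(b), (c) is in \cite{Byu26}. We claim nothing new for $N=2$.

For $N\ge3$ and $\beta=1$, \cite[Theorems 1.1 and 1.2]{FIT26} give the threshold, the decomposition of $\muhat_a$ with an axially symmetric set $\Omega_a$ and a bounded $g_a$, and the bounds $0<\lambda<1$. Thresholds for Riesz kernels $|x|^{-s}$ were then obtained by Byun, Lee and Yoo \cite{BLY26} and by Li and Wang \cite{LW26}. For $\beta=1$, the asymptotics of $I$ and $I'$ at first contact are contained in \cite[Theorem 2.2]{LW26}. The analysis of the collapse in \cite[Theorem 2.4]{LW26} requires $s<N-2$, where the bulk detaches from the wall, and excludes the Coulomb case. Tangential contact with a fixed boundary is a general feature of the obstacle problem \cite{SU03}. To our knowledge, the remaining assertions are new for every $N\ge3$, already for $\beta=1$. They include the shape of the minimizer, analyticity in $a$, the monotonicity of $\lambda$, and the order of the collapse transition.

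We do not obtain a closed formula for $N\ge3$. Its place is taken by a compact fixed point equation, \eqref{e.fixed} below, for the conformal map onto the exterior of a meridian section of the support. We rely on the fact that $r^{-1}\p_r$ turns axially symmetric harmonic functions on $\R^N$ into harmonic functions on $\R^{N+2}$. This is classical \cite{Wei53} and is the key step in \cite[Section 3]{FIT26}. We verify the Euler--Lagrange inequality first parallel to the wall and then along the axis, as in \cite{FIT26,Bou26}. Conformal maps of the meridian plane have been applied to other axially symmetric problems, for example in \cite{EL12,Guo26}.

\section{Reduction to the unit circle}\label{s.reduction}

From now on we place the origin on the wall. We write $x=(x',t)$, where $t$ is the height above the wall, and put $r=|x'|$ and $z=t+ir$. The parameter domain is $E:=\{\zeta=\rho e^{i\theta}:\rho>1\}$, with upper half $E^+$, and $E_T:=E\cap\{\rho<T\}$. For any $d\ge2$, a function on $E$ that is even in $\theta$ can be read as an axially symmetric function outside the unit ball of $\R^d$, with $\theta$ the polar angle.

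We will construct conformal maps $f=t+ir$ on $E$ with
\begin{equation}\label{e.r}
r=\kappa\,\rho\sin\theta\,\phi,
\end{equation}
where $\kappa>0$ is a constant and $\phi>0$ is even in $\theta$. We use the same letter for a function of $z$, extended evenly in $r$, and for its composition with $f$. Note that $r$ is harmonic in the plane if and only if $\phi$ is harmonic in $\R^4$. An axially symmetric function $W$ of $z$ is harmonic in $\R^d$ if and only if $\dv(r^{d-2}\nabla W)=0$. This equation is conformally invariant, and in the variable $\zeta$ it reads
\[
\Lop_dW:=\dv_{\R^d}(\phi^{d-2}\nabla W)=0.
\]

Let $m\ge0$ be a bounded function on $[0,\pi]$, extended evenly. We define $\phi$ and then $Q$ by
\begin{alignat}{3}
\Delta_{\R^4}\phi&=0\ \text{ in }E,&\qquad \phi_\rho&=(m-1)\phi\ \text{ on }\p E,&\qquad \phi&\to1\ \text{ at }\infty,\label{e.phi}\\
\Lop_{N+2}Q&=0\ \text{ in }E,& Q&=0\ \text{ on }\p E,& Q&\to1\ \text{ at }\infty.\label{e.Q}
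\end{alignat}
We define $\kappa$ by $1-Q\sim(\kappa\rho)^{-N}$ and $r$ by \eqref{e.r}. Since $r$ is odd in $\theta$, there is a holomorphic function $f=t+ir$ on $E$, which we normalize by $f(-1)=0$. By the Cauchy--Riemann equations $\rho t_\rho=r_\theta$ and $t_\theta=-\rho r_\rho$, the boundary condition in \eqref{e.phi} says
\begin{equation}\label{e.t}
t_\theta=-mr\qquad\text{on }\p E.
\end{equation}
We also need the solution $v$ of
\begin{equation}\label{e.v}
\Lop_Nv=0\ \text{ in }E,\qquad v=0\ \text{ on }\p E,\qquad v=\beta t+\mathrm{const}+O(\rho^{1-N})\ \text{ at }\infty .
\end{equation}
Finally, we put
\[
q:=\frac1D\,Q_\rho\big|_{\p E},\qquad b:=f(1),\qquad
A:=\frac{N-1}\beta\,\kappa\int_1^\infty(1-Q)\phi\big|_{\theta=0}\,d\rho-b .
\]
The number $A$ will be the position of the wall.

The relevant functions $m$ have a jump, which we will move by a change of variables. Fix a smooth $\eta(\rho)$ that equals $1$ near $\rho=1$ and $0$ for $\rho\ge2$. For small $\sigma\in\R$ let
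\[
\Theta_\sigma(\rho,\theta):=(\rho,\ \theta+\sigma\eta(\rho)\sin\theta),\qquad F^\sigma:=F\circ\Theta_\sigma .
\]
In every dimension, $\Theta_\sigma$ is a smooth diffeomorphism that fixes the axis and depends analytically on $\sigma$. We fix $p:=N+3$.

\begin{lemma}\label{l.linear}
For every bounded $m\ge0$ the problems \eqref{e.phi}, \eqref{e.Q} and \eqref{e.v} are uniquely solvable, $\phi>0$ on $\overline E$, and $\kappa$ is well defined. For every $T>1$ the quantities
\[
\kappa,\ A\in\R,\qquad \phi^\sigma,\ f^\sigma\in W^{1,p}(E_T),\qquad Q^\sigma,\ v^\sigma\in C^{1,1/p}(\overline{E_T})
\]
have the following properties.
\begin{enumerate}
\item[(i)] As functions of $(m^\sigma,\sigma)\in L^{4p}(0,\pi)\times\R$, they extend real analytically to a neighborhood of each point $(m,0)$ with $m\ge0$ bounded.
\item[(ii)] For $\sigma=0$, they converge in norm along every sequence $m_j\ge0$ that converges weakly-$*$ in $L^\infty$.
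\end{enumerate}
\end{lemma}

\begin{proof}
We pass to the unit ball by inversion, call the new variable $y$, and work with axially symmetric functions. With $\phi=1-|y|^2+|y|^2\psi(y)$, problem \eqref{e.phi} becomes
\[
\Delta\psi=0\ \text{ in }B^4,\qquad \p_\nu\psi+(1+m)\psi=2\ \text{ on }\Sph^3.
\]
Its weak form defines an operator from $W^{1,4p}(B^4)$ to the dual of $W^{1,(4p)'}(B^4)$. This operator is a compact perturbation of the Neumann Laplacian, hence Fredholm of index zero. It is injective since $1+m>0$, and therefore invertible. The weak maximum principle gives $\psi\ge2/(1+\|m\|_\infty)$, so $\phi$ has a positive lower bound. By axial symmetry and H\"older's inequality, $\nabla\psi\in L^p(B^d)$ for every $d\ge2$.

If $W=|y|^{d-2}\widetilde W(y)$, then $\Lop_dW$ equals $|y|^{d+2}\phi^{d-2}$ times
\begin{equation}\label{e.kelvin}
\Delta\widetilde W+(d-2)\frac{\nabla\phi}\phi\cdot\nabla\widetilde W+(d-2)^2\,\frac{2\psi-2+y\cdot\nabla\psi}{\phi}\,\widetilde W .
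\end{equation}
The coefficients lie in $L^p(B^d)$ and are smooth in the open ball. For $d\le N+2$ we have $W^{2,p}(B^d)\subset C^{1,1/p}$, so \eqref{e.kelvin} is a compact perturbation of $\Delta:W^{2,p}\to L^p$.

For $d=N+2$ and zero boundary values, \eqref{e.kelvin} is injective by the maximum principle for $\Lop_{N+2}$, hence invertible. This yields $1-Q=|y|^N\widetilde U$, with $\widetilde U=1$ on the sphere. We have $0<Q<1$ in $E$, and $\kappa^{-N}=\widetilde U(0)>0$ by the strong maximum principle.

Next we prove uniqueness for \eqref{e.v}. Let $W\in C(\overline E)$ satisfy $\Lop_NW=0$, vanish on $\p E$, and equal $c+O(\rho^{1-N})$ at infinity. Then $W$ lies between $0$ and $c$. Near infinity $f$ is conformal and $W$ is a harmonic function of $x\in\R^N$, whose mean over large spheres is $c$. By the strong maximum principle, $W\equiv c=0$. For existence we write
\[
v=\beta(1-\eta)t+|y|^{N-2}\widetilde v-\widetilde v|_{\p B^N},
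\]
where $\widetilde v\in W^{2,p}(B^N)$ is constant on $\p B^N$ and $\widetilde v(0)=0$. On this space $\Delta$ is an isomorphism onto $L^p$. Hence so is \eqref{e.kelvin}, by the uniqueness just shown. Since $\Lop_Nt=0$, the source term $\Lop_N((1-\eta)t)$ is compactly supported in $E$, and we can solve for $\widetilde v$.

After composition with $\Theta_\sigma$, the three invertible operators and their right sides depend analytically on $(m^\sigma,\sigma)$, one after the other, and so do the solutions. The gradient of $t^\sigma$ is obtained from that of $r^\sigma$ by a matrix that is analytic in $\sigma$. This proves (i).

For (ii), note that the products of traces of functions from the unit balls of $W^{1,4p}$ and $W^{1,(4p)'}$ form a precompact subset of $L^1(\Sph^3)$. So weak-$*$ convergence of $m_j$ implies norm convergence of the first operator, and the rest follows as before.
\end{proof}

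We write $\Qop(m^\sigma,\sigma):=q^\sigma$. By the lemma, $\Qop$ is analytic with values in $C^{1/p}[0,\pi]$.

Let $s:=\log\rho$. If $m$ is constant, then $r$ is a multiple of $(\cosh s+m\sinh s)\sin\theta$, the function $Q$ is radial, and $q$ is the constant
\[
G(m):=\Bigl(D\int_0^\infty(\cosh s+m\sinh s)^{-N}\,ds\Bigr)^{-1}.
\]
By rescaling $s$ and dominated convergence, $G(m)/m\to(N-1)/D<1$ as $m\to\infty$. We fix $m_0>1$ with $G(m_0)\le m_0$, and $m_\star\in(0,m_0]$ with $G(m_\star)=m_\star$. The next lemma contains the only a priori estimate that we need.

\begin{lemma}\label{l.bounds}
For every bounded $m\ge0$ we have $r_\rho>0$ in $E^+$, the map $f$ is injective on $E$, and $q>0$ on $[0,\pi]$. If $m\le m_0$, then $q\le m_0$.
\end{lemma}

\begin{proof}
By \eqref{e.t}, $\rho r_\rho=-t_\theta$ is the sum of $\kappa(\rho-\rho^{-1})\sin\theta$ and the Poisson integral of the odd function $mr$. Hence it is positive in $E^+$. On each circle $\rho=\mathrm{const}>1$, therefore, $t$ decreases strictly for $0<\theta<\pi$, while $r>0$. By symmetry $f$ is injective on these circles, and by the argument principle on $E$.

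Let $Y:=r_s/r\ge0$. For a function $F(s)$ we have $\Lop_{N+2}F=\rho^{-2}\phi^N(F''+NYF')$. Thus $s$ is a subsolution, so $Q\ge cs$ on $E_2$ for some $c>0$, and $q>0$.

Now let $m\le m_0$. Put $r_0:=\cosh s+m_0\sinh s$ and $Y_0:=r_0'/r_0>1$. Since $Y_0'=1-Y_0^2$, the function $Z:=r_s-Y_0r$ satisfies
\[
Z_{ss}+Z_{\theta\theta}=2(Y_0^2-1)Z .
\]
So $Z_+$ is subharmonic in $E^+$. It is bounded, it vanishes on the real axis, and its boundary values $((m-m_0)r)_+$ vanish a.e.\ on the half circle. Hence $Z\le0$, that is, $Y\le Y_0$. Therefore $F(s)=\int_0^sr_0^{-N}\big/\int_0^\infty r_0^{-N}$ is a supersolution. It follows that $Q\le F$ and $q\le G(m_0)\le m_0$.
\end{proof}

Let $K\subset\R^N$ be the compact set obtained by rotating $\mathbb C\setminus f(E)$ about the real axis. We now build a candidate for the effective potential.

\begin{lemma}\label{l.u}
For every bounded $m\ge0$ there are functions $u,P\in C(\overline E)$, even in $\theta$ and vanishing at $\zeta=1$, such that
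\[
u_r=rQ,\qquad u_t=P,\qquad \Delta u=D\qquad\text{in }\R^N\setminus K,
\]
and $u_{tt}>0$ on the axis outside $K$. On $\p E$,
\begin{equation}\label{e.bdry}
P_\theta=D(q-m)r,\qquad u_\theta=-mrP,
\end{equation}
and at infinity
\begin{equation}\label{e.infty}
u=\tfrac12r^2+\tfrac\beta2(t+A)^2+\gN(x)+\mathrm{const}+O(|x|^{1-N}).
\end{equation}
Moreover, Lemma \ref{l.linear}(i) applies to $u^\sigma,P^\sigma\in W^{1,p}(E_T)$.
\end{lemma}

\begin{proof}
We define $P$ and $u$ by
\begin{equation}\label{e.forms}
dP=r\,(Q_t\,dr-Q_r\,dt)+(D-(N-1)Q)\,dt,\qquad du=rQ\,dr+P\,dt .
\end{equation}
The first form is closed because $r(Q_{tt}+Q_{rr})+NQ_r=0$, and the second because $P_r=rQ_t$. Both are invariant under $\theta\mapsto-\theta$, so they have no periods. Since
\[
Q_t\,dr-Q_r\,dt=\rho Q_\rho\,d\theta-\rho^{-1}Q_\theta\,d\rho,
\]
the regularity, the analytic dependence and \eqref{e.bdry} follow from Lemma \ref{l.linear} and \eqref{e.t}. From \eqref{e.forms} we read off $u_{rr}+(N-2)u_r/r+u_{tt}=D$, and $u_{tt}=\beta+(N-1)(1-Q)>0$ on the axis.

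The function $1-Q$ is harmonic in $\R^{N+2}$ and $1-Q\sim|z|^{-N}$. Hence $\nabla(P-\beta t)=O(|z|^{-N})$, and $P-\beta t$ has a limit at infinity. Integrating along the positive axis, where $dt=\kappa\phi\,d\rho$, shows that the limit is $\beta A$. Thus $u-\frac12r^2-\frac\beta2(t+A)^2$ is harmonic outside $K$ and its gradient tends to zero. It therefore equals $M\gN+\mathrm{const}+O(|x|^{1-N})$ for some $M$. Its $r$-derivative is $-r(1-Q)$, so $M=1$.
\end{proof}

\section{The shape of the minimizer}\label{s.shape}

We call $(m,\alpha)$, with $m\ge0$ bounded and $\alpha\in[0,\pi]$, a \emph{solution} if
\begin{equation}\label{e.fixed}
m=q\,\chi_{[0,\alpha]}\qquad\text{a.e.\ on }[0,\pi].
\end{equation}
The arc $[0,\alpha]$ will parametrize the free boundary, and the arc $[\alpha,\pi]$ the wall layer.

Let $H^\mu:=\gN*\mu$, so that $-\Delta H^\mu=\omega\mu$. We use the Frostman criterion (see \cite{Ser24} and \cite[Lemma 2.1]{FIT26}): a compactly supported probability measure $\mu$ of finite energy minimizes $\energy$ on a closed set if the sum of $2H^\mu$ and the trap attains its minimum over that set at every point of $\operatorname{supp}\mu$.

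\begin{proposition}\label{p.verify}
Let $(m,\alpha)$ be a solution, and extend $u$ by zero to $K$. Then $\mu:=(D-\Delta u)/\omega$ is the minimizer $\muhat_A$, written in the coordinate $t=x_N-A$. Its support is $K$, and
\begin{equation}\label{e.mass}
\lambda(A)=Dk\int_0^\alpha qr^N\,d\theta,\qquad 1-\lambda(A)=Dk\int_\alpha^\pi qr^N\,d\theta .
\end{equation}
If $0<\alpha<\pi$, it has the form and the properties (a)--(c) stated in Theorem \ref{t.shape}. The only solution with $\alpha=0$ is $m=0$, for which $A=\ac$ and $\muhat_A=\nuW\otimes\delta_A$. The only solution with $\alpha=\pi$ is $m=m_\star$, for which $A=-\as$ and $\muhat_A=\mustar$.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume $0<\alpha<\pi$.

\emph{Step 1. The set $K$.} We have $\zeta f'=r_\theta-it_\theta$. On $\p E$ its imaginary part $mr$ is H\"older continuous, except for downward jumps of size $J:=(qr)(\alpha)>0$ at $\pm\alpha$. Adding $\frac J\pi\sum_\pm\log(1-e^{\pm i\alpha}/\zeta)$ removes the jumps. By Privalov's theorem on conjugate functions, $f'$ is continuous on $\overline E\setminus\{e^{\pm i\alpha}\}$, and
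\begin{equation}\label{e.log}
\zeta f'(\zeta)=-\frac J\pi\log(1-e^{i\alpha}/\zeta)+O(1)\qquad\text{near }e^{i\alpha}.
\end{equation}
On $[0,\alpha]$ the height $t$ decreases strictly from $b$ to $0$, so the image of this arc is a graph $r=\varrho(t)$. On $(-\alpha,\alpha)$ we have $f'\ne0$, since $t_\theta\neq0$ for $\theta\ne0$ and $f'(1)=\kappa\phi(1)$.

On $(\alpha,\pi]$ we have $t=0$, so $f$ extends analytically across this arc. The harmonic function $\rho r_\rho$ vanishes there and is positive in $E^+$. Hopf's lemma gives $r_{\theta\theta}=-\p_\rho(\rho r_\rho)<0$ on $(\alpha,\pi)$. Moreover, $r_\theta(\alpha+)=+\infty$ by \eqref{e.log}, and $r_\theta(\pi)=-\kappa\phi(-1)<0$. Thus $r$ has exactly one critical point $\theta_1$ in $(\alpha,\pi)$, a nondegenerate maximum with value $R>\varrho(0)$. In particular,
\begin{equation}\label{e.zeros}
\text{the only zeros of $f'$ on $\overline E$ are simple zeros at }e^{\pm i\theta_1}.
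\end{equation}
Since $f$ is injective on $E$ and continuous on $\overline E$, the set $f(E)$ is the unbounded component of the complement of $f(\p E)$. Therefore
\[
K=\overline\Omega\cup\{t=0,\ r\le R\},\qquad \Omega:=\{0<t<b,\ r<\varrho(t)\}.
\]
Because $t_\rho=r_\theta$ on $\p E$, the arc $(\alpha,\theta_1)$ corresponds to the upper side of the wall and $(\theta_1,\pi]$ to the lower side.

\emph{Step 2. The measure.} By \eqref{e.bdry} and \eqref{e.fixed}, we have $P=0$ on $[0,\alpha]$, $P_\theta=Dqr$ on $(\alpha,\pi)$, and $u=0$ on $\p E$. Hence the extended $u$ is locally Lipschitz. It is $C^1$ off the wall, because $(u_r,u_t)=(rQ,P)$ vanishes on the free boundary, which is a $C^1$ hypersurface.

For $0\le r'<R$, the set $\{\theta\in(\alpha,\pi):r(\theta)>r'\}$ is an interval $(\theta^+,\theta^-)$. At the wall point of radius $r'$, the limits of $u_t$ from above and below are $P(\theta^+)$ and $P(\theta^-)$. This includes $r'<\varrho(0)$, where $\theta^+=\alpha$. Consequently
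\begin{equation}\label{e.g}
d\mu=\frac D\omega\chi_\Omega\,dx+g(|x'|)\,dx'\otimes\delta_0(t),\qquad
g(r')=\frac D\omega\int_{\{\theta\in(\alpha,\pi):\,r(\theta)>r'\}}qr\,d\theta .
\end{equation}
So $\mu\ge0$, and its support is $K$. By \eqref{e.t} and Fubini's theorem, the masses of its two parts are the integrals in \eqref{e.mass}. By \eqref{e.infty} and Liouville's theorem,
\begin{equation}\label{e.uH}
u=H^\mu+\tfrac12r^2+\tfrac\beta2(t+A)^2+\mathrm{const},\qquad \mu(\R^N)=1.
\end{equation}
Each horizontal section of $K$ is a centered ball or empty, and $u_r=rQ\ge0$ outside $K$. On the axis above $K$ we have $u>0$, since $u=u_t=0$ at $t=b$ and $u_{tt}>0$. Hence $u\ge0$ on $\{t\ge0\}$, with equality exactly on $K$. The Frostman criterion gives $\mu=\muhat_A$.

\emph{Step 3. Properties (a)--(c).} In $\{t>0\}$ the function $u\ge0$ solves $\Delta u=D\chi_{\{u>0\}}$, and $\{u=0\}$ has density $\frac12$ at each free boundary point. Near points of positive density the free boundary of this problem is real analytic \cite{Caf77,KN77}. This proves (a). At $\theta=\alpha-\delta$, with $\delta\downarrow0$, \eqref{e.t} and \eqref{e.log} give
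\[
t=J\delta+O(\delta^{1+1/p}),\qquad \varrho(0)-r=\frac J\pi\,\delta\log\frac1\delta+O(\delta),
\]
which is (b). Part (c) follows from \eqref{e.g} and $r_{\theta\theta}<0$.

\emph{Step 4. The endpoints.} If $\alpha=0$, then $m=0$, and on $\p E$ we have $t=0$, $r=R\sin\theta$ and
\[
Dq=\Bigl(\int_0^\infty(\cosh s)^{-N}\,ds\Bigr)^{-1}=N\RW^{-N}.
\]
Step 2 applies with $\Omega=\emptyset$. Since $Nk\int_0^\pi\sin^N\theta\,d\theta=1$, we get $R=\RW$ from \eqref{e.mass}, and $\mu=\nuW\otimes\delta_0$ from \eqref{e.g}. As $H^\mu$ is even in $t$, \eqref{e.uH} gives $\beta A=\frac12(P|_{\theta=0}+P|_{\theta=\pi})=DqR$. Thus $A=\ac$.

If $\alpha=\pi$, then $f'$ is continuous and nonzero on $\overline E$, and $P=0$ on $\p E$. Step 2 applies with $g=0$. The argument on the axis now also works below $K$, so $u\ge0$ on $\R^N$ and $\mu$ is the unconstrained minimizer. This determines $K$, hence $f$ by the uniqueness of the Riemann map, and hence $m$ by \eqref{e.t}. Since $(m_\star,\pi)$ is a solution, $m=m_\star$. Then $r=R\sin\theta$ and $t=m_\star R(1+\cos\theta)$ on $\p E$ for some $R>0$, so $K$ is a spheroid with $\as=m_\star R$. By uniqueness $\mustar$ is even in $x_N$, so $A=-\as$.
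\end{proof}

\begin{proof}[Proof of Theorem \ref{t.shape}]
For $a\le-\as$ the measure $\mustar$ is admissible. For $a\ge\ac$, adding $\beta(a-\ac)t$ to the function $u$ of the solution $(0,0)$ verifies the Frostman criterion for $\nuW\otimes\delta_a$.

Let $-\as<a<\ac$, and let $\Pi$ be the nearest point projection of $\R$ onto $[0,\pi]$. On the convex set $\{n\in C[0,\pi]:0\le n\le m_0\}\times[0,\pi]$ consider the map
\[
(n,\alpha)\mapsto\bigl(q,\ \Pi(\alpha+A-a)\bigr),
\]
where $q$ and $A$ belong to $m=n\chi_{[0,\alpha]}$. It maps the set into itself by Lemma \ref{l.bounds}. It is continuous with precompact image by Lemma \ref{l.linear}(ii). Schauder's theorem gives a fixed point, and $(m,\alpha)$ is then a solution. If $\alpha=0$, then $A=\ac>a$, and if $\alpha=\pi$, then $A=-\as<a$. Both contradict $\Pi(\alpha+A-a)=\alpha$. Hence $0<\alpha<\pi$ and $A=a$, and Proposition \ref{p.verify} completes the proof.
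\end{proof}

The number $A$ determines $K$, and hence the solution. So for each $a\in[-\as,\ac]$ there is exactly one solution $(m_a,\alpha_a)$ with $A=a$, and it satisfies $m_a\le m_0$. By Lemma \ref{l.linear}(ii) and uniqueness, $\alpha_a$ and all quantities in that lemma are continuous on $[-\as,\ac]$. By \eqref{e.mass}, every solution with $0<\alpha<\pi$ has $0<\lambda(A)<1$, and therefore $-\as<A<\ac$.

\section{Analyticity and monotonicity}\label{s.analytic}

Fix a solution $(m,\alpha)$ with $\alpha>0$. Let $\chi:=\chi_{[0,\alpha]}$ and
\[
\Phi(n,\sigma):=n-\Qop(\chi n,\sigma),\qquad (n,\sigma)\in C[0,\pi]\times\R\ \text{ near }(q,0).
\]
A zero of $\Phi$ gives a solution with angle $\alpha+\sigma\sin\alpha$.

Consider an analytic curve $(n_\tau,\sigma_\tau)$ through $(q,0)$ along which $\Phi=O(\tau^2)$. Since $n_\tau>0$, the constructions of Section \ref{s.reduction} apply along it. We denote the $\tau$-derivatives of $n,\sigma,A$ at $0$ by $\dot n,\dot\sigma,\dot A$. For a function $F$ on $\overline E$, the symbol $\dot F$ stands for the derivative of $F^\sigma$ at fixed $\zeta$. By interior elliptic estimates, all functions are jointly smooth in $\tau$ and $\zeta\in E$.

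\begin{lemma}\label{l.variation}
The $\tau$-derivative of $u$ at $\tau=0$ and fixed $x\in\R^N\setminus K$ equals $\dot Av$.
\end{lemma}

\begin{proof}
Call this derivative $w$. It is harmonic, and by the chain rule
\[
w=\dot u-rQ\,\dot r-P\,\dot t ,
\]
which is continuous on $\overline E$. By \eqref{e.bdry} we have $P^\sigma=O(\tau^2)$ on $[0,\alpha]$, and then $u^\sigma=O(\tau^2)$ on all of $\p E$. Also, $t^\sigma=0$ on $[\alpha,\pi]$. Hence $w=0$ on $\p E$.

Outside a fixed ball, the part $\mathrm{const}+O(|x|^{1-N})$ of \eqref{e.infty} is harmonic and depends linearly on its values on the boundary sphere, so we may differentiate \eqref{e.infty}. This gives $w=\beta\dot At+\mathrm{const}+O(|x|^{1-N})$, and the claim follows from the uniqueness for \eqref{e.v}.
\end{proof}

The following nondegeneracy statement is the main step.

\begin{lemma}\label{l.kernel}
Assume that either $\alpha<\pi$ and $\dot A=0$, or $\alpha=\pi$ and $\dot\sigma=0$. Then $\dot n=0$ and $\dot\sigma=0$.
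\end{lemma}

\begin{proof}
If $\alpha=\pi$, then $P=u_t$ solves \eqref{e.v}. So in both cases the derivative of $u$ at fixed $x$ is $\dot Au_t$, and that of $Q=u_r/r$ is $\dot AQ_t$. Hence $\dot Q=Q_t(\dot t+\dot A)+Q_r\dot r$. In the variable $\zeta$ this reads
\begin{equation}\label{e.X}
\dot Q=\rho Q_\rho\re X+Q_\theta\im X,\qquad X:=\frac{\dot f+\dot A}{\zeta f'} .
\end{equation}
By the definition of $\Theta_\sigma$, we have $X=h+i\dot\sigma\eta\sin\theta$ with $h:=(\p_\tau f+\dot A)/(\zeta f')$. The function $h$ is holomorphic in $E$, bounded at infinity, and real on the real axis.

The functions $\dot f$, $\dot Q$ and $\nabla Q$ are continuous on $\overline E$. On $\p E$ we have $\dot Q=Q_\theta=0$ and $Q_\rho>0$. By \eqref{e.log} and \eqref{e.zeros}, $X$ is bounded away from the two points $e^{\pm i\theta_1}$, which are absent if $\alpha=\pi$. So \eqref{e.X} shows that $\re h=\re X$ tends to zero at all other points of $\p E$.

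Near $e^{\pm i\theta_1}$ the coefficient $r$ is analytic and nonzero, so $Q$ is smooth up to the boundary and $|Q_\theta|\le C(\rho-1)$. By \eqref{e.zeros} we have $|X|\le C/(\rho-1)$ there. Thus $\re h$ is bounded by \eqref{e.X}. The maximum principle gives $\re h=0$, and therefore $h=0$.

We have shown that $\dot f+\dot A=i\dot\sigma\eta\sin\theta\,\zeta f'$. If $\alpha<\pi$, the left side is bounded near $e^{i\alpha}$ and $f'$ is not, so $\dot\sigma=0$. In both cases, then, $\dot r=0$ and $\dot t$ is constant. Now \eqref{e.t} gives $\chi\dot n=0$, and $\Phi=O(\tau^2)$ gives $\dot n=0$.
\end{proof}

The derivatives of $\lambda$ and $I$ will be expressed through the flux
\[
S(\theta):=(N-1)k\int_0^\theta r^{N-2}v_\rho\big|_{\p E}\,d\theta' .
\]

\begin{lemma}\label{l.flux}
We have $S(\pi)=0$ and $S>0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
Extend $S$ to a $C^1$ function on $\overline{E^+}$ by $dS=(N-1)k\,r^{N-2}(\rho v_\rho\,d\theta-\rho^{-1}v_\theta\,d\rho)$. Since $(N-1)k=|\Sph^{N-2}|/\omega$, the number $\omega S(z)$ is the flux of $\nabla v$ through the surface obtained by rotating a curve from the positive axis to $z$.

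On a large sphere $|x|=T$, with polar angle $\vartheta$, the normal derivative of $v$ is $\beta\cos\vartheta+O(T^{-N})$, and the total flux is zero. So $S=0$ on both parts of the axis. Integrating from the nearer pole gives $S=kr^{N-1}(\beta+O(T^{-N}))$ on this sphere, which is positive off the axis.

Finally, $\dv(r^{2-N}\nabla S)=0$ in $E^+$, and $S_\rho=0$ on $\p E$. The even reflection of $S$ across $\p E$ is thus a weak solution of an equation that is locally uniformly elliptic off the axis. By the strong maximum principle \cite[Theorem 8.19]{GT}, $S>0$ off the axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(a)]
Let $0<\alpha<\pi$. The derivative of $(\Phi,A)$ at $(q,0)$ is a compact perturbation of the identity on $C[0,\pi]\times\R$, because $\Qop$ takes values in $C^{1/p}$. It is injective by Lemma \ref{l.kernel}, applied to straight lines, and so it is invertible. By the analytic inverse function theorem and the uniqueness of solutions, the solutions $(m_a,\alpha_a)$ are locally given by an analytic curve $(n,\sigma)$ with parameter $a$. After composing the integrands with $\Theta_\sigma$, we see that $\lambda$, given by \eqref{e.mass}, and the mean height
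\[
\bar t(a):=\int t\,d\muhat_a=Dk\int_0^\alpha t\,qr^N\,d\theta
\]
are analytic on $(-\as,\ac)$.

In the coordinates $(x',t)$, the function $I(a)-\beta a^2$ is a minimum of affine functions of $a$, and $2\beta\bar t(a)$ is a supergradient. Since $\bar t$ is continuous on $\R$, we obtain, as in \cite[Section 3.2]{LW26},
\begin{equation}\label{e.force}
I\in C^1(\R),\qquad I'(a)=2\beta(a+\bar t(a)).
\end{equation}
So $I$ is analytic on $(-\as,\ac)$. In view of Lemma \ref{l.flux}, it remains to prove
\begin{equation}\label{e.derivs}
\lambda'=-S(\alpha),\qquad 2\beta-I''=2\beta\int_0^\alpha Sqr\,d\theta,\qquad I''=2D\int_\alpha^\pi Sqr\,d\theta .
\end{equation}

Let dots refer to the curve of solutions, so that $\p_au=v$ by Lemma \ref{l.variation}. Differentiating $v=\dot u-rQ\dot r-P\dot t$ and using \eqref{e.forms}, we find in $E$
\[
v_\rho=(\dot rQ+r\dot Q)\,r_\rho+\dot P\,t_\rho-\dot r\,(rQ)_\rho-\dot t\,P_\rho .
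\]
All terms are continuous up to the arc $(0,\alpha)$. There $Q=\dot Q=\dot P=0$, $(rQ)_\rho=-Dt_\theta$ and $P_\rho=Dr_\theta$. Hence $v_\rho=D(\dot r\,t_\theta-\dot t\,r_\theta)$ on this arc. We differentiate $\lambda=-Dk\int_0^\alpha r^{N-1}t_\theta\,d\theta$ and integrate by parts, using $r(0)=0$ and $\dot t(\alpha)=0$. This gives
\[
\lambda'=(N-1)Dk\int_0^\alpha r^{N-2}(\dot t\,r_\theta-\dot r\,t_\theta)\,d\theta=-S(\alpha).
\]

Next, $H^\mu=\gN+\bar t\,t|x|^{-N}+O(|x|^{-N})$. By \eqref{e.uH}, each of the harmonic functions $W=v$, $\beta t$, $P$ has an expansion
\[
W=\beta t+\mathrm{const}+d_W\,t|x|^{-N}+O(|x|^{-N}),
\]
with $d_W=\bar t\,'$, $0$, $-1$, respectively. Green's identity in $E$ applies to $W$ and $v$, since $W\in W^{1,p}(E_T)$, while $v$ is $C^1$ up to $\p E$ and vanishes there. It yields
\[
\int_0^\pi W\,dS=\lim_{T\to\infty}\frac1\omega\int_{|x|=T}(W\p_\nu v-v\,\p_\nu W)=\beta\,(d_W-\bar t\,').
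\]
The left side equals $-\int_0^\pi SW_\theta\,d\theta$. Taking $W=\beta t$ and $W=P$, we find
\[
-\bar t\,'=\int_0^\alpha Sqr\,d\theta,\qquad \beta(1+\bar t\,')=D\int_\alpha^\pi Sqr\,d\theta .
\]
Together with \eqref{e.force}, this proves \eqref{e.derivs}.
\end{proof}

\section{The two transitions}\label{s.transitions}

We treat both transitions at once, using the following notation.
\[
\begin{array}{l|cccccc}
 & \ell & c & \delta & \Lambda & \Xi & \Gamma\\ \hline
\text{first contact} & \as & D & \pi-\alpha & 1-\lambda & I'' & [\alpha,\pi]\\
\text{collapse} & \ac & \beta & \alpha & \lambda & 2\beta-I'' & [0,\alpha]
\end{array}
\]
Thus $\ell\eps$ is the distance from $a$ to the transition point, and $\delta\to0$ as $\eps\to0$. By \eqref{e.mass} and \eqref{e.derivs},
\begin{equation}\label{e.three}
\Lambda=Dk\int_\Gamma qr^N\,d\theta,\qquad \frac{d\Lambda}{d\eps}=\ell S(\alpha),\qquad \Xi=2c\int_\Gamma Sqr\,d\theta .
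\end{equation}
At the transition point $K$ is the spheroid or the disc, and $v=P$ or $v=\beta t$, respectively. Step 4 in the proof of Proposition \ref{p.verify} and \eqref{e.mass} show that in both cases $q$ is constant and, on $\p E$,
\begin{equation}\label{e.limit}
r=R\sin\theta,\qquad DqR^N=N,\qquad v_\rho=c\,r_\theta,\qquad S=kc\,r^{N-1},\qquad \ell cR^{N-1}=N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}(b) and (c)]
\emph{Step 1. A uniform parametrization.} We regard $\chi\in L^{4p}(0,\pi)$ as a parameter in the equation
\[
n=\Qop(\chi n,\sigma),\qquad n\in C[0,\pi].
\]
For $\chi=0$ it is solved by $n=G(0)$, and for $\chi=1$ by $n=m_\star$, for all small $\sigma$. At $\sigma=0$ its linearization in $n$ is the identity in the first case. In the second case it is invertible by Lemma \ref{l.kernel} and the Fredholm alternative. The implicit function theorem gives a locally unique solution $n(\chi,\sigma)>0$, analytic for $\chi$ near $0$ or $1$ and $|\sigma|\le\sigma_0$, with some $\sigma_0\in(0,1)$.

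Let $a_0\in(-\as,\ac)$ be close to the transition point, with corresponding values $\alpha_0,\delta_0,\eps_0$, and take $\chi=\chi_{[0,\alpha_0]}$. We obtain a curve of solutions with angles $\alpha_0+\sigma\sin\alpha_0$, $|\sigma|\le\sigma_0$. By the continuity noted at the end of Section \ref{s.shape}, it passes through $(m_{a_0},\alpha_0)$ at $\sigma=0$.

As $\eps_0\to0$, we have $\chi\to0$ or $\chi\to1$ in $L^{4p}$. By Lemma \ref{l.linear}(i), the boundary functions $q^\sigma$, $\kappa\phi^\sigma$ and $(v_\rho)^\sigma$ therefore converge to those of the disc or the spheroid. The convergence is uniform in $(\theta,\sigma)$, and the same holds for all derivatives in $\sigma$.

\emph{Step 2. Asymptotics in $\delta$.} For a function $F$ of $a$, write $F\simeq C\delta^j$ if, along this curve,
\[
\delta_0^{-j}F\to C(1\pm\sigma)^j\quad\text{in }C^\infty[-\sigma_0,\sigma_0]\qquad\text{as }\eps_0\to0 .
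\]
The sign is $+$ at collapse and $-$ at first contact. We compose the integrands in \eqref{e.three} with $\Theta_\sigma$, use $r=\kappa\phi\sin\theta$, and rescale the arc of length $\delta_0$ to unit length. At first contact we compute $S$ by integrating from $\pi$, which is allowed since $S(\pi)=0$. Then Step 1 and \eqref{e.limit} give
\begin{equation}\label{e.delta}
\Lambda\simeq\frac{Nk}{N+1}\,\delta^{N+1},\qquad
\frac{d\Lambda}{d\eps}\simeq Nk\,\delta^{N-1},\qquad
\Xi\simeq\frac{2c^2}D\,\frac{Nk}{N+1}\,\delta^{N+1}.
\end{equation}

\emph{Step 3. From $\delta$ to $\eps$.} At $\sigma=0$, the first two relations in \eqref{e.delta} show that
\[
\frac{d}{d\eps}\Bigl(\frac{N+1}{Nk}\,\Lambda\Bigr)^{\frac2{N+1}}\to2\qquad\text{as }\eps\to0 .
\]
Since $\Lambda\to0$, it follows that $\eps_0/\delta_0^2\to\frac12$. The same two relations give
\[
\delta_0^{-2}\,\frac{d\eps}{d\sigma}=\delta_0^{-2}\,\frac{d\Lambda/d\sigma}{d\Lambda/d\eps}\to\pm(1\pm\sigma)\qquad\text{in }C^\infty[-\sigma_0,\sigma_0].
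\]
Hence $\eps/\eps_0\to(1\pm\sigma)^2$ in $C^\infty$, and we may use $\xi=\eps/\eps_0$ in place of $\sigma$ on a fixed neighborhood of $\xi=1$. If $F\simeq C\delta^j$, then $\eps_0^{-j/2}F\to C(2\xi)^{j/2}$ together with all derivatives in $\xi$. At $\xi=1$ this says that $F\approx C(2\eps)^{j/2}$. Since $\gamma_N=2^{(N+1)/2}Nk/(N+1)$, we conclude from \eqref{e.delta} that
\[
\Lambda\approx\gamma_N\,\eps^{\frac{N+1}2},\qquad \Xi\approx\frac{2c^2}D\,\gamma_N\,\eps^{\frac{N+1}2}.
\]

Finally, $I$ is constant for $a\le-\as$ and equals $I(\ac)+\beta(a^2-\ac^2)$ for $a\ge\ac$. By \eqref{e.force}, the energy differences in (b) and (c) vanish at $\eps=0$ together with their first derivatives. Their second derivative in $\eps$ is $\ell^2\Xi$, and two integrations prove (b) and (c).

In particular, the derivatives of these differences of order $j<(N+5)/2$ tend to zero as $\eps\downarrow0$, while the derivative of order $\lceil(N+5)/2\rceil$ does not. This proves the last assertion of the theorem.
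\end{proof}

\end{document}
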